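\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem*}{Problem}

\begin{document}

\title{Geometric Progression-Free Sequences with Sublogarithmic Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beiglb\"ock, Bergelson, Hindman and Strauss asked whether a sequence of
integers with bounded gaps can avoid long geometric progressions. He, and
later McNew, constructed progression-free sequences with gaps of size
$\exp(O(\log x/\log\log x))$ and $\exp(O(\sqrt{\log x}))$ respectively. We
construct a sequence with no $5$-term geometric progression of any rational
ratio whose gaps are $O(\log x/\log\log x)$. The main arithmetic ingredient
shows that the integers in a few very short intervals are, apart from obvious
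exceptions, largely multiplicatively independent. We also construct a sequence
with bounded gaps whose geometric progressions below $x$ have only
$O((\log x)^{1/3})$ terms.
\end{abstract}
\maketitle

\section*{Introduction}

For $k\geq3$, a \emph{$k$-GP} is a sequence $(a,ar,\ldots,ar^{k-1})$ of
positive integers, where the ratio $r\neq1$ may be any positive rational
number. A set containing no $k$-GP is \emph{$k$-GP-free}. The study of such
sets goes back to Rankin \cite{Rankin}. They can have positive density, as the
squarefree integers show, and Beiglb\"ock, Bergelson, Hindman and Strauss
\cite{BBHS} asked whether they can be dense in a uniform sense.

\begin{problem*}
Is there, for some $k\geq3$, a $k$-GP-free sequence which is \emph{syndetic},
that is, whose gaps are bounded?
\end{problem*}

We write $f=O(g)$, $f\ll g$ or $g\gg f$ if $|f|\leq Cg$ for a constant $C$,
which is absolute unless indicated by a subscript. The letter $p$ denotes a
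prime and $v_p$ the $p$-adic valuation. The \emph{height} of a positive
rational $b/c$ in lowest terms is $\max(b,c)$.

The obvious candidates for small gaps are the $j$-th power free integers,
which are $(j+1)$-GP-free. By the Chinese Remainder Theorem they have gaps of
size $\gg_j\log x/\log\log x$ below $x$; see Erd\H{o}s \cite{Erdos} for $j=2$.
The known upper bounds are far larger. For squarefree integers, Filaseta and
Trifonov \cite{FT} proved $O(x^{1/5}\log x)$, Pandey \cite{Pandey} lowered the
exponent slightly, and Granville \cite{Granville} obtained
$O_\varepsilon(x^{\varepsilon})$ from the $abc$ conjecture.

He \cite{He} showed that random constructions do better, by producing a
$6$-GP-free sequence with gaps
\[
O_\varepsilon\Big(\exp\Big(\Big(\frac56\log2+\varepsilon\Big)
\frac{\log x}{\log\log x}\Big)\Big).
\]
That paper singles out gaps of order $\log x$ as a further goal. The best
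published bound we know of is due to McNew \cite{McNew}, who found a
$3$-GP-free sequence with gaps at most
$\exp\big((2\sqrt{\log2}+o(1))\sqrt{\log x}\big)$. Our main theorem goes below
$\log x$.

\begin{thm}\label{thm:main}
There is an increasing $5$-GP-free sequence $T=\{t_i\}_{i\in\mathbb N}$ of
positive integers such that
\[
t_{i+1}-t_i\ll\frac{\log t_i}{\log\log t_i}
\]
for all $i\in\mathbb N$.
\end{thm}

In particular $T$ is $6$-GP-free. By the lower bound above, no estimate for
power free integers, conditional or not, could give a smaller order of
magnitude.

One may instead insist on bounded gaps and let the length of the progressions
grow. He \cite{He2} showed that for each $\varepsilon>0$ there is a syndetic
sequence with no progression of length $\varepsilon\log x$ below $x$, for large
$x$. We improve this as well.

\begin{thm}\label{thm:syndetic}
There is a syndetic sequence $T$ such that, for all $x\geq3$, every geometric
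progression in $T\cap[1,x]$ has $O((\log x)^{1/3})$ terms.
\end{thm}

To prove Theorem \ref{thm:main} we cut the integers into short blocks and hit
the blocks with random progression-free sets, in several rounds. A random set
that avoids progressions of every ratio has density tending to zero, which is
too thin to finish the task. However, the blocks it misses are so scattered
that progressions with simple ratios hardly occur among them. The next round
may ignore those ratios, and so can use a denser set. Eventually no ratios are
left to consider.

This plan requires different blocks to be missed almost independently, and the
next section supplies the arithmetic needed for that. We then define the random
sets and carry out the rounds. As in McNew's construction, the random variables
are attached to the primes. The first round uses the sets of Behrend
\cite{Behrend} and Rankin \cite{Rankin}, pulled back by a random homomorphism
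in the manner of Green and Wolf \cite{GW}. Letting a random choice fail on a
scattered set which is repaired afterwards is familiar from Beck's work on the
local lemma \cite{Beck}.

\section*{Common Divisors in Short Intervals}

From now on $x$ is sufficiently large, and
\[
L=\log x,\qquad \ell=\log L,\qquad m=L/\ell,\qquad
R=\lceil\exp(\ell^{3/4})\rceil,\qquad D=R^4 .
\]
Let $h$ be an integer with $m\leq h\leq L$, so that $R$ and $D$ are $h^{o(1)}$.
All $o(1)$ terms tend to zero as $x\to\infty$, uniformly in the other
parameters. A \emph{block} is a set $\{ah+1,\ldots,ah+h\}$, with
$a\in\mathbb N$, that is contained in $[x^{2/3},x)$.

We need a form of the Bombieri--Pila bound with polynomial dependence on the
degree. The following is due to Castryck, Cluckers, Dittmann and Nguyen.

\begin{thm}\label{thm:curve}\cite[Theorem 3]{CCDN}
If $f\in\mathbb Q[X,Y]$ is irreducible of degree $d$ and $H\geq1$, then $f$ has
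$O(d^3H^{1/d}(\log H+d))$ integer zeros in $[-H,H]^2$.
\end{thm}

Our first lemma says that two blocks share few large divisors, except through
ratios of small height. The interpolation in its proof is in the spirit of
Sudan's list decoding argument \cite{Sudan}.

\begin{lem}\label{lem:gcd}
Let $I,I'$ be blocks and $1\leq Z\leq h^{1/2}$. There are at most
$h^{1+o(1)}/Z$ pairs $(n,n')\in I\times I'$ such that $\gcd(n,n')\geq x^{3/D}$
and $n'/n$ has height greater than $Z$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of these pairs, and let $g_P$ be the greatest
common divisor of the coordinates of $P\in\mathcal P$. For $P\neq P'$, the
number $\gcd(g_P,g_{P'})$ divides both coordinates of $P-P'$, so it is at most
$h$. Put $M=\binom{D+2}{2}$. Any $s\leq M$ distinct points of $\mathcal P$
therefore satisfy
\begin{equation}\label{eq:lcm}
\operatorname{lcm}(g_{P_1},\ldots,g_{P_s})\geq
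\frac{\prod_i g_{P_i}}{\prod_{i<j}\gcd(g_{P_i},g_{P_j})}
\geq x^{3s/D}h^{-M^2}=x^{3s/D-o(1)}.
\end{equation}

We claim that a nonzero rational polynomial of degree at most $D$ vanishes on
$\mathcal P$. Suppose not. Let $a=\min I$ and $a'=\min I'$, and consider the
$M$ monomials $(X-a)^i(Y-a')^j$ with $i+j\leq D$. There are points
$P_1,\ldots,P_M\in\mathcal P$ at which their values form a matrix of
determinant $\Delta\neq0$. The entries are integers of size at most $h^D$. By
Cramer's rule there are integer combinations $f_1,\ldots,f_M$ of the monomials,
with coefficients of size at most $M!\,h^{DM}=x^{o(1)}$, such that
$f_i(P_i)=\Delta$ and $f_i(P_j)=0$ for $j\neq i$.

The polynomial $\sum_if_i-\Delta$ vanishes at every $P_j$, so it is zero. Hence
$f_i(0,0)\neq0$ for some $i$. For each $j\neq i$ we have
$f_i(0,0)\equiv f_i(P_j)=0\pmod{g_{P_j}}$, and also
$|f_i(0,0)|\leq x^{D+o(1)}$. Now \eqref{eq:lcm} gives
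\[
\frac{3(D+3)}{2}=\frac{3(M-1)}{D}\leq D+o(1),
\]
which is false. This proves the claim.

Thus $\mathcal P$ is covered by at most $D$ curves of degree at most $D$,
irreducible over $\mathbb Q$. By Theorem \ref{thm:curve} and a translation,
each one of degree at least $2$ contains at most $h^{1/2+o(1)}$ points of
$\mathcal P$. A line through two points of $\mathcal P$ has an integer equation
$\alpha X+\beta Y=\gamma$ with $|\alpha|,|\beta|\leq h$ and $|\gamma|\leq2hx$,
and $g_P\mid\gamma$ for each $P\in\mathcal P$ on it. If $\gamma\neq0$, then by
\eqref{eq:lcm} there are fewer than $D$ such points. If $\gamma=0$, they are
multiples of one primitive vector with a coordinate exceeding $Z$, so there are
at most $h/Z+1$. Summing over the curves gives the lemma.
\end{proof}

Call two blocks $I,I'$ \emph{related} if $n'/n$ has height at most $h^{1/20}$
for some $n\in I$ and $n'\in I'$. There are at most $h^{1/10}$ such ratios $r$,
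and each set $rI$ meets at most $h^{1/20}+2$ blocks. So a block is related to
at most $3h^{3/20}$ blocks.

A set of positive integers is \emph{multiplicatively independent} if the
vectors $(v_p(n))_p$ of its elements are linearly independent.

\begin{lem}\label{lem:rank}
Let $W$ be a subset of a union of $u\leq R$ pairwise unrelated blocks, with
$|W|\geq h/R$. Then $W$ has a multiplicatively independent subset of size at
least $|W|/2$.
\end{lem}

\begin{proof}
A block $I$ contains at most $1+\lfloor h/p^a\rfloor$ multiples of $p^a$.
Summing over the prime powers that divide a positive integer $N$ gives
$\sum_{n\in I}\log\gcd(N,n)\leq\log N+\log h!$, and so
\begin{equation}\label{eq:row}
\sum_{n\in W}\log\gcd(N,n)\leq u(\log N+h\ell).
\end{equation}

Let $V_p=\max_{n\in W}v_p(n)$, and consider only primes with $V_p>0$. We equip
the exponent vectors with the inner product
\[
\langle n,n'\rangle=\sum_p\frac{v_p(n)v_p(n')}{V_p}\log p .
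\]
For $n,n'\in W$ it satisfies $0\leq\langle n,n'\rangle\leq\log\gcd(n,n')$.

We first show that most of the vectors are not too short. Put $\eta=1/(100u)$
and $N=\prod_pp^{\lfloor\eta V_p\rfloor}$, so that $\log N\leq\eta|W|L$.
Separating the primes according to whether $v_p(n)\leq\eta V_p$, we find for
$n\in W$ that
\[
\tfrac23L\leq\log n\leq\log\gcd(N,n)+\eta^{-1}\langle n,n\rangle .
\]
Since $uh\ell\leq R^2\ell|W|=o(|W|L)$, the right side of \eqref{eq:row} is at
most $|W|L/50$. Hence $\log\gcd(N,n)\leq L/3$ on a set $W'\subseteq W$ with
$|W'|\geq0.9|W|$, and on this set $\langle n,n\rangle\geq L/(300u)$.

Let $\Gamma$ be the Gram matrix of the vectors of $W'$, scaled to unit length.
We bound the sum of the squares of its off-diagonal entries. Distinct $n,n'$
with $\gcd(n,n')\geq x^{3/D}$ lie in different blocks, because $x^{3/D}>h$. By
Lemma \ref{lem:gcd} there are at most $u^2h^{19/20+o(1)}=o(|W|)$ such pairs,
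and each contributes at most $1$. By \eqref{eq:row} with $N=n$, the other
off-diagonal entries in the row of $n$ contribute at most
\[
\Big(\frac{300u}{L}\Big)^2\,\frac{3L}{D}\sum_{n'\in W}\log\gcd(n,n')
\ll\frac{u^3\ell}{D}=o(1).
\]
Therefore $\operatorname{tr}\Gamma^2=(1+o(1))|W'|$. The Cauchy--Schwarz
inequality for the nonzero eigenvalues now gives
\[
\operatorname{rank}\Gamma\geq
\frac{(\operatorname{tr}\Gamma)^2}{\operatorname{tr}\Gamma^2}
=(1-o(1))|W'|\geq|W|/2 .\qedhere
\]
\end{proof}

\section*{The GP-Free Process}

Call a positive rational $r\neq1$ \emph{available} at $n$ if
$2|v_p(r)|\leq v_p(n)$ for all $p$. The $5$-GP's are exactly the sequences
$(nr^j)_{-2\leq j\leq2}$ with $r$ available at $n$.

\begin{defn}
Let $W\subseteq[1,x]$ be a set of integers, $F$ a real function on $W$, and
$U\subseteq[0,\frac14]$ a finite union of intervals of total length $\delta$.
Choose $\phi(p)\in\mathbb R/\mathbb Z$ uniformly and independently for each
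prime $p\leq x$, and put $\phi(n)=\sum_pv_p(n)\phi(p)$. The \emph{process}
$(F,U)$ on $W$ outputs the random set
\[
A=\{n\in W:\ F(n)+\phi(n)\in U \pmod 1\}.
\]
We call $\delta$ the \emph{density} of the process.
\end{defn}

If $V\subseteq W$ is multiplicatively independent, then
$(\phi(p))_p\mapsto(\phi(n))_{n\in V}$ is a surjective homomorphism of tori.
The values $\phi(n)$, $n\in V$, are then independent and uniform, so
\begin{equation}\label{eq:miss}
\mathrm P[A\cap V=\emptyset]=(1-\delta)^{|V|}\leq e^{-\delta|V|}.
\end{equation}

Suppose that $A$ contains a $5$-GP $(nr^j)$. Define its \emph{image} to be the
sequence $y_{-2},\ldots,y_2\in U$ with
$y_j\equiv F(nr^j)+\phi(nr^j)\pmod1$. As $\phi(nr^j)$ is linear in $j$, the
sequences $y_j$ and $F(nr^j)$ have the same second differences modulo $1$.
Those of $y_j$ lie in $[-\frac12,\frac12]$. Consequently, if those of $F(nr^j)$
lie in $[0,\frac14]$, the second differences agree as real numbers.

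For the first round we use the following result of Rankin. In this form it is
the case of five terms and degree two of O'Bryant \cite[Theorem 1]{OBryant}.

\begin{thm}\label{thm:rankin}\cite{Rankin,OBryant}
For each $N\geq2$ there is a set $S\subseteq\{1,\ldots,N\}$ with
$|S|\geq N\exp(-O(\sqrt{\log N}))$ such that every sequence of five elements of
$S$ with vanishing third differences is constant.
\end{thm}

\begin{lem}\label{lem:all}
On any $W\subseteq[1,x]$ there is a process of density $\exp(-O(\sqrt\ell))$
whose output is always $5$-GP-free.
\end{lem}

\begin{proof}
Let $Q(n)=\sum_pv_p(n)^2$ and $N=\lceil3L^2\rceil$, so that $Q(n)\leq N$ for
$n\leq x$. With $S$ from Theorem \ref{thm:rankin}, take
\[
F=\frac{Q}{2N},\qquad
U=\bigcup_{s\in S}\Big[\frac{s}{10N},\frac{s+0.1}{10N}\Big].
\]
Along a $5$-GP $(nr^j)$, all second differences of $F$ equal $Q(r)/N$, and
$1\leq Q(r)\leq Q(n)/4$. If the progression lies in the output, its image thus
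has constant second difference at least $1/N$. Write $10Ny_j=s_j+\eta_j$ with
$s_j\in S$ and $0\leq\eta_j\leq0.1$. The third differences of $s_j$ are
integers of size at most $0.4$, so they vanish and $s_j$ is constant. But then
the second differences of $y_j$ are at most $1/(50N)$, a contradiction.
\end{proof}

The values of $Q$ can be much larger than $m$, which is too wasteful for the
later rounds. There we use instead
\[
G(n)=-\frac1{2000m}\sum_pv_p(n)^{0.99}.
\]
For $n\leq x$, the primes $p\leq L^{1/200}$ contribute $O(L^{0.995})$ to the
sum, and the others contribute at most $200m$. In particular $n$ has at most
$201m$ distinct prime factors, and $-\frac18\leq G(n)\leq0$.

For $n\leq x$, $r$ available at $n$, and $\tau\geq1$, put
\[
\sigma(n,r)=G(n/r)-2G(n)+G(nr),
\]
and call $r$ \emph{$\tau$-short} at $n$ if $\sigma(n,r)\leq2/\tau$. Since
$\sigma(n,r)\leq-2G(n)\leq\frac14$, every available ratio is $1$-short.

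Although $G$ is not quadratic along a progression, its second differences are
comparable to one another.

\begin{lem}\label{lem:cone}
Let $r$ be available at $n\leq x$, and let $\alpha,\sigma,\beta$ be the second
differences of $G(nr^j)$ centered at $j=-1,0,1$. Then
\begin{equation}\label{eq:cone}
0.6\sigma\leq\alpha,\beta\leq2.7\sigma,\qquad\alpha+\beta\leq3.7\sigma,
\end{equation}
and
\begin{equation}\label{eq:sigma}
\sigma\gg\frac1m\sum_{p\mid n}\frac{v_p(r)^2}{v_p(n)^{1.01}} .
\end{equation}
\end{lem}

\begin{proof}
For $w\geq1$ let
\[
\psi(w)=2w^{0.99}-(w-1)^{0.99}-(w+1)^{0.99}
=0.0099\int_{-1}^1\frac{1-|s|}{(w+s)^{1.01}}\,ds .
\]
A prime with $a=|v_p(r)|\neq0$ has $w=v_p(n)/a\geq2$. Its contributions to
$\alpha,\sigma,\beta$ are $a^{0.99}/(2000m)$ times
$\psi(w-1),\psi(w),\psi(w+1)$, in this or the reverse order. The integral shows
that $\psi(w)\gg w^{-1.01}$, which gives \eqref{eq:sigma}. It also shows that
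$\psi$ is decreasing and, by H\"older's inequality, log-convex. Hence for
$w\geq2$,
\[
1\leq\frac{\psi(w-1)}{\psi(w)}\leq\frac{\psi(1)}{\psi(2)}=2.68\ldots,\qquad
1\geq\frac{\psi(w+1)}{\psi(w)}\geq\frac{\psi(3)}{\psi(2)}=0.64\ldots .
\]
So \eqref{eq:cone} holds for the contribution of each prime, and therefore for
their sum.
\end{proof}

Sequences obeying \eqref{eq:cone} are avoided by a lopsided Cantor set of
dimension slightly above $\frac12$.

\begin{lem}\label{lem:long}
For $\tau\geq1$ and $W\subseteq[1,x]$ there is a process on $W$ of density at
least $\tau^{-0.492}/13$ such that, for every $5$-GP $(nr^j)$ in its output,
$r$ is $\tau$-short at $n$.
\end{lem}

\begin{proof}
We take $F=G$. To build $U$, start from $[0,\frac14]$, and as long as some
interval is longer than $1/\tau$, replace it by its first thirteenth and its
last seven thirteenths. Since $1+7^{0.508}>13^{0.508}$, each replacement
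increases the sum of $|J|^{0.508}$ over the current intervals $J$. The final
intervals have length at least $1/(13\tau)$, so their union $U$ has measure at
least
\[
(13\tau)^{-0.492}\,4^{-0.508}\geq\tau^{-0.492}/13 .
\]

Let $y_{-2},\ldots,y_2$ be the image of a progression in the output. The
numbers $\alpha,\sigma,\beta$ of Lemma \ref{lem:cone} lie in $[0,\frac14]$, so
they are also the second differences of $y_j$. We show that all $y_j$ lie in
the same final interval, which gives $\sigma\leq2/\tau$.

If not, some replacement separates them for the first time. Rescale the
replaced interval to $[0,13]$, which preserves \eqref{eq:cone}. Every $y_j$ is
now either \emph{low}, in $[0,1]$, or \emph{high}, in $[6,13]$, and both kinds
occur.

Suppose that $y_j$ is low and $y_{j+1}$ is high. This step is at least $5$, and
by convexity so are all later steps. If $j\leq-1$, then $y_{j+3}\geq16$, which
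is impossible. If $j=0$, then $\sigma=y_{-1}-2y_0+y_1\geq4$ and
\[
y_2=y_1+(y_1-y_0)+\beta\geq6+5+2.4>13,
\]
which is also impossible. Hence $j=1$. The same reasoning applies to the
reversed sequence. It follows that $y_{-1},y_0,y_1$ are low, so $\sigma\leq2$,
and by symmetry we may assume that $y_2$ is high.

If $y_{-2}$ is high too, then
\[
10\leq(y_{-2}-y_{-1})+(y_2-y_1)=\alpha+\sigma+\beta\leq4.7\sigma\leq9.4 .
\]
If $y_{-2}$ is low, then $2.6\sigma\leq\alpha+2\sigma=y_{-2}-3y_0+2y_1\leq3$,
and
\[
5\leq y_2-y_1=(y_1-y_0)+\beta\leq1+2.7\sigma<4.2 .
\]
Both cases are contradictory.
\end{proof}

It remains to count the short ratios. For a block $I$, let
$\mathcal N_\tau(I)$ be the set of blocks that contain some $nr$ with $n\in I$
and $r$ $\tau$-short at $n$. What matters in the next lemma is that its
exponent $0.496$ exceeds the exponent $0.492$ of Lemma \ref{lem:long}.

\begin{lem}\label{lem:count}
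There is an absolute constant $c_1\geq1$ such that
$|\mathcal N_\tau(I)|\leq\exp(c_1m\tau^{-0.496})$ for all blocks $I$ and all
$1\leq\tau\leq R$.
\end{lem}

\begin{proof}
Fix $n\in I$ and put $E=\tau^{1/2.01}$. We count the $\tau$-short ratios $r$
through their exponents $a_p=v_p(r)$. Writing $e_p=v_p(n)$, there are at most
$e_p+1$ choices for $a_p$.

The primes $p\leq\sqrt L$ give $\exp(O(\sqrt L\,\ell))$ choices in all. The
remaining primes satisfy $\sum e_p\leq2m$. Since $\log(1+e)/e$ decreases in
$e$, those among them with $e_p\geq E$ give at most $\exp(2m\log(1+E)/E)$
choices.

For the primes with $e_p<E$, \eqref{eq:sigma} yields
$\sum|a_p|\leq\sum a_p^2\leq cmE^{1.01}/\tau=cm/E$, with $c$ absolute. There
are at most $201m$ such primes dividing $n$. With $z=1/(2E)$, the number of
choices for their exponents is thus at most
\[
z^{-cm/E}\Big(\sum_{a\in\mathbb Z}z^{|a|}\Big)^{201m}
=\exp\big(O(m\log(2E)/E)\big).
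\]
Altogether
$\log|\mathcal N_\tau(I)|\ll\log h+\sqrt L\,\ell+m\log(2E)/E$ whenever
$\mathcal N_\tau(I)$ is nonempty. This is $O(m\tau^{-0.496})$, because
$1/2.01>0.496$ and $\tau=L^{o(1)}$.
\end{proof}

\section*{Proof of the Main Theorem}

Call a family $\mathcal F$ of blocks \emph{$\tau$-sparse} if
$|\mathcal N_\tau(I)\cap\mathcal F|<h^{1/5}$ for every block $I$. The first
lemma shows that a dense enough process leaves a sparse family behind.

\begin{lem}\label{lem:thin}
Let $1\leq\tau\leq\sqrt R$. Let $\mathcal F$ be a family of blocks, each
containing at least $g$ elements of $W$, and consider a process on $W$ of
density $\delta$, where
\[
\delta g\geq6c_1m\tau^{-0.496}.
\]
Then for some output $A$, the blocks of $\mathcal F$ that miss $A$ form a
$\tau$-sparse family.
\end{lem}

\begin{proof}
Put $\lambda=c_1m\tau^{-0.496}$ and $u=\lceil L/\lambda\rceil$. We have
$\lambda\geq L/R$, so $u\leq R$ and $g\geq h/R$. By Lemma \ref{lem:rank} and
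\eqref{eq:miss}, the probability that $A$ misses $u$ given pairwise unrelated
blocks of $\mathcal F$ is at most $e^{-\delta ug/2}\leq e^{-3u\lambda}$.

Each block is related to at most $3h^{3/20}$ blocks, so among $h^{1/5}$ or more
blocks we can greedily find $u$ that are pairwise unrelated. Hence, if the
conclusion fails for $A$, then $A$ misses $u$ pairwise unrelated blocks in some
$\mathcal N_\tau(I)\cap\mathcal F$. By Lemma \ref{lem:count}, the probability
of this is at most
\[
x\cdot e^{u\lambda}\cdot e^{-3u\lambda}\leq1/x<1 .\qedhere
\]
\end{proof}

The second lemma shows that in a sparse family the short ratios can be removed
at little cost.

\begin{lem}\label{lem:isolate}
Let $\mathcal F$ be $\tau$-sparse, let $3\leq q\leq R$ be a power of $3$, and
let $\mathcal C$ be a residue class modulo $q$ coprime to $3$. Let $W$ be the
set of $n\in\mathcal C\cap\bigcup\mathcal F$ such that
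$nr\notin\bigcup\mathcal F$ whenever $r$ is $\tau$-short at $n$. Then
$|W\cap I|\geq h/(2q)$ for every $I\in\mathcal F$.
\end{lem}

\begin{proof}
The set $\mathcal C\cap I$ has at least $h/q-1$ elements. The number of them
divisible by the square of a prime $p\leq h^{1/2}$ is at most
\[
\sum_{p\leq h^{1/2},\ p\neq3}\Big(\frac h{qp^2}+1\Big)\leq0.35\frac hq+h^{1/2}.
\]
Let $n$ be any other element, and let $r=b/c$, in lowest terms, be available at
$n$. Then $(bc)^2\mid n$, so $r$ has height greater than $h^{1/2}$, and
$\gcd(n,nr)=n/c\geq\sqrt n\geq x^{1/3}$. By Lemma \ref{lem:gcd}, each of the
fewer than $h^{1/5}$ blocks of $\mathcal N_\tau(I)\cap\mathcal F$ excludes at
most $h^{1/2+o(1)}$ such $n$ from $W$. Therefore
$|W\cap I|\geq0.65h/q-h^{7/10+o(1)}\geq h/(2q)$.
\end{proof}

Finally we must prevent progressions that mix different rounds or different
values of $x$. Let $x_\nu=\exp((3/2)^\nu)$, so that the intervals
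$X_\nu=[x_\nu^{2/3},x_\nu)$ are adjacent. For $j\geq1$ let $\mathcal C_j$ be
the class of $1+3^j$ modulo $3^{j+1}$. For $\nu\geq1$ and $i\geq0$, define
\[
X_{\nu,i}=X_\nu\cap\mathcal C_{3i+a},\qquad
\text{where }a\in\{1,2,3\}\text{ and }a\equiv\nu\pmod 3 .
\]
These sets are pairwise disjoint, and the modulus $q_i$ of the class defining
$X_{\nu,i}$ is at most $81\cdot27^i$.

\begin{lem}\label{lem:glue}
A geometric progression with at least three terms that lies in
$\bigcup_{\nu,i}X_{\nu,i}$ lies in a single $X_{\nu,i}$.
\end{lem}

\begin{proof}
It is enough to treat three consecutive terms $n_0<n_1<n_2$. Let $j$ be least
such that $\mathcal C_j$ contains one of them. Then
$n_s\equiv1+\epsilon_s3^j\pmod{3^{j+1}}$, where $\epsilon_s=1$ if
$n_s\in\mathcal C_j$ and $\epsilon_s=0$ otherwise. The equation $n_0n_2=n_1^2$
gives $\epsilon_0+\epsilon_2\equiv2\epsilon_1\pmod3$, so all three terms lie in
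$\mathcal C_j$. In particular their indices $\nu$ agree modulo $3$.

For two of the terms, the ratio of the larger logarithm to the smaller is thus
less than $3/2$ if they have the same index $\nu$, and more than $9/4$ if not.
As $n_2\leq n_1^2$, the terms $n_1$ and $n_2$ have the same index. Then
$\log n_0=2\log n_1-\log n_2>\frac12\log n_1$, so $n_0$ has that index too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x=x_\nu$ with $\nu$ large, and put
\[
B=27^{250},\qquad h=\lceil13000\,c_1Bm\rceil,\qquad\tau_i=B^i .
\]
Then $m\leq h\leq L$ and $q_i\leq81\tau_i^{0.004}$. Let $s$ be least with
$\tau_s\geq\exp(\ell^{2/3})$, so that $\tau_s\leq\sqrt R$ and $q_{s+1}\leq R$.

For $i=s+1,s,\ldots,1$ in turn, we choose a $5$-GP-free set
$A_i\subseteq X_{\nu,i}$ such that the family $\mathcal F_{i-1}$ of blocks
missing $A_i\cup\cdots\cup A_{s+1}$ is $\tau_{i-1}$-sparse.

In the first round we apply Lemma \ref{lem:all} to $W=X_{\nu,s+1}$. Every block
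contains at least $g=h/(2q_{s+1})$ elements of $W$, and
\[
\delta g\geq m\tau_s^{-0.004}\exp(-O(\sqrt\ell))\geq6c_1m\tau_s^{-0.496}
\]
by the choice of $s$. Lemma \ref{lem:thin} provides $A_{s+1}$.

Now let $1\leq i\leq s$, and suppose that $\mathcal F_i$ is $\tau_i$-sparse.
Lemma \ref{lem:isolate} gives a set $W\subseteq X_{\nu,i}$ with at least
$g=h/(2q_i)$ elements in each block of $\mathcal F_i$. By its definition, $W$
contains no $5$-GP $(nr^j)$ with $r$ $\tau_i$-short at $n$. So the process of
Lemma \ref{lem:long} on $W$, with $\tau=\tau_i$, always has $5$-GP-free output.
Moreover
\[
\delta g\geq\frac{\tau_i^{-0.492}}{13}\cdot\frac{h}{162\,\tau_i^{0.004}}
\geq6c_1Bm\tau_i^{-0.496}\geq6c_1m\tau_{i-1}^{-0.496}.
\]
Lemma \ref{lem:thin}, with $\tau=\tau_{i-1}$, provides $A_i$.

At the end $\mathcal F_0$ is $1$-sparse. Let $A_0\subseteq X_{\nu,0}$ be the
set $W$ given by Lemma \ref{lem:isolate} for $\mathcal F_0$ and $\tau=1$. It
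meets every block of $\mathcal F_0$, and it is $5$-GP-free because every
available ratio is $1$-short. Thus $A_0\cup\cdots\cup A_{s+1}$ meets every
block in $X_\nu$.

Let $T$ be the union of these sets over all large $\nu$. It is $5$-GP-free by
Lemma \ref{lem:glue}. Write $h_\nu$ for the block length used in $X_\nu$. The
gap following an element $t\in T\cap X_\nu$ is at most $2h_\nu+2h_{\nu+1}$,
which is $O(\log t/\log\log t)$ since $\log x_{\nu+1}\leq\frac94\log t$.
\end{proof}

\section*{Longer Geometric Progressions}

We now prove Theorem \ref{thm:syndetic}. We use the symmetric Lov\'asz local
lemma \cite[Chapter 5]{AS}: if each of finitely many events has probability at
most $\pi$ and is mutually independent of all but $d$ of the others, and
$e\pi(d+1)\leq1$, then with positive probability none occurs.

\begin{proof}[Proof of Theorem \ref{thm:syndetic}]
Let $x=x_\nu$ be large, $K=\lceil L^{1/3}\rceil$ and $z=x^{3/K^2}\leq e^{3K}$.
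Split $X_{\nu,0}$, an arithmetic progression of difference $q\leq81$, into
triples of consecutive terms, ignoring at most two terms at the end. By Lemma
\ref{lem:glue} it suffices to choose one element from each triple so that the
chosen set is $24K$-GP-free.

Let $\rho(n)$ be the largest integer whose $K$-th power divides $n$, so that
$\rho(n)\leq x^{1/K}$ for $n\leq x$. Call $n$ \emph{rich} if $\rho(n)$ has a
divisor in $(z,z^2]$, and \emph{poor} otherwise. In each triple fix two
elements of the same kind, called \emph{partners}, and let $W$ be the set of
all partners. We choose one element of each pair of partners, uniformly and
independently.

Call a ratio $r=b/c$, in lowest terms, \emph{cheap} at $n\in W$ if
$bc\mid\rho(n)$, and either $n$ is poor or $nr$ is a rich element of $W$. We
claim that at most $e^{7K}$ ratios are cheap at any given $n$.

If $n$ is poor, the part of $\rho(n)$ composed of primes up to $z$ is at most
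$z$. Otherwise, multiplying these primes one at a time would produce a divisor
in $(z,z^2]$. The rest of $\rho(n)$ has at most $K/3$ prime factors, counted
with multiplicity. So $\rho(n)$ has at most $z2^{K/3}$ divisors, and there are
at most $z^24^{K/3}$ pairs $(b,c)$.

If $nr$ is a rich element of $W$, then so is its partner $nr+j$, where
$j\in\{\pm q,\pm2q\}$. Hence $d^K\mid nb+jc$ for some $d\in(z,z^2]$. If a
different cheap ratio $b'/c'$ gave the same $j$ and $d$, then $d^K$ would
divide the nonzero integer $j(cb'-c'b)$. This integer has size at most
$162x^{2/K}<x^{3/K}=z^K$, a contradiction. So there are at most $4z^2$ ratios
of this type. The claim follows, as $z^2(4^{K/3}+4)\leq e^{7K}$.

Consider a $24K$-GP in $W$ with ratio $r=b/c>1$. Its middle $22K$ terms $n$
satisfy $bc\mid\rho(n)$. Group them into $11K$ pairs $(n,nr)$. In each pair,
$r$ is cheap at $n$ if $nr$ is rich, and cheap at $nr$ if $nr$ is poor. Mark
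one term of each pair at which $r$ is cheap. The event that all $11K$ marked
terms are chosen has probability at most $2^{-11K}$.

By the claim, each element of $W$ is marked in at most $24Ke^{7K}$
progressions. So each of these events shares a pair of partners with at most
$528K^2e^{7K}$ others. Since $2^{11}>e^7$, the local lemma shows that for large
$x$ some choice avoids all of the events.
\end{proof}

\section*{Closing Remarks and Open Questions}

We have not settled the problem of Beiglb\"ock, Bergelson, Hindman and Strauss.
The bound in Theorem \ref{thm:main} appears to be the limit of the present
argument. An integer below $x$ can be the middle term of
$\exp(c\log x/\log\log x)$ progressions, while a round misses a block of length
$h$ with probability about $e^{-\delta h}$. The last random round needs the
second quantity to beat the first. It would be interesting to know whether gaps
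of size $o(\log x/\log\log x)$ are possible for some fixed $k$, since such a
sequence would do better than all the sequences of power free integers.

Five terms are used in both Lemma \ref{lem:all} and Lemma \ref{lem:long}. With
three or four terms, any two points $y<y'$ of $U$ already give the convex
sequences $(y',y,y')$ and $(y',y,y,y')$, so a Cantor set is of no help. We do
not know whether Theorem \ref{thm:main} holds for $k=3$ or $k=4$.

\end{document}
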